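# Arithmetic Siegel–Weil for Noether–Lefschetz cycles on Siegel modular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an arithmetic Siegel–Weil formula, in every genus $g\ge 2$, for the cycles of principally polarized abelian varieties that receive a degree $d$ map from an elliptic curve. For all $d\neq0$, their arithmetic degrees are Fourier coefficients of the derivative of an Eisenstein series of weight $2g$. No primes are excluded. As a consequence, we obtain an exact formula for the Faltings height of each $d$-elliptic Noether–Lefschetz locus in $\mathcal A_g$, relative to that of the product locus.

**Contents.** 1. Introduction. Part 1, Special cycles: 2. The generic fiber; 3. Integral models. Part 2, Heights: 4. Change along isogenies; 5. Local terms: non-Archimedean. Part 3, Eisenstein series: 6. Local terms: Archimedean. Appendix A. Completed Segre classes.

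## 1. Introduction

Kudla's program [Ku2] predicts that when degrees of special cycles are Fourier coefficients of an Eisenstein series, their heights appear in its derivative. This has been studied extensively on orthogonal and unitary Shimura varieties. We prove such a statement on Siegel modular varieties of arbitrary genus. The results are stated in §§1.1–1.2, and the method is described in §1.3.

### 1.1. Arithmetic Siegel–Weil

Fix $g\ge2$ and set
$$k=2g,\qquad n=\tfrac{g(g-1)}2+1,\qquad \sigma(d)=\sum_{0<a\mid d}a^{k-1}.$$
For $d>0$, let $Z(d)$ be the stack over $\mathbb Q$ of triples $(E,A,x)$. Here $E$ is an elliptic curve, $A$ is a principally polarized abelian variety of dimension $g$, and $x\colon E\to A$ is a homomorphism with $x^\dagger x=d$. This stack is smooth of dimension $n$, and it is finite and unramified over $\mathcal A_1\times\mathcal A_g$. We have $Z(1)=\mathcal A_1\times\mathcal A_{g-1}$. For $d<0$, set $Z(d)=\emptyset$.

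Iribar López [IL] showed that the tautological projections of these cycles are the coefficients of the weight $k$ Eisenstein series. Modularity of the cycle classes is studied in [GL, GGI, Ya], and [GT] discusses it as part of a Kudla program for PEL Shimura varieties.

Arithmetic counterparts have been studied for $g\le2$, where the cycles are special divisors on orthogonal Shimura varieties. For $g=1$ they are modular correspondences [Au, CZ]. For $g=2$ they are Humbert surfaces [Ku1, BK, Hö]. For $g\geq 3$ the cycles are not divisors, and we know of no earlier arithmetic formula for them.

Write $\Omega_A$ for the Hodge bundle and $\omega_A$ for its determinant. Set $t=c_1(\omega_E)$ and $\lambda_i=c_i(\Omega_A)$. Throughout, $P$ denotes either $t\lambda_1^n$ or $\lambda_1^{n+1}$. Let $H_P(d)$ be the corresponding height of $Z(d)$ for the Faltings metrics (§2.1). For $y>0$, let $\mathfrak g_{d,y}$ be the Green current of §6.1. As in [Ch], we use arithmetic degrees without boundary contributions:
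$$\widehat{\deg}\big(\widehat Z(d,y)\cdot P\big)=H_P(d)+\frac12\int_{(\mathcal A_1\times\mathcal A_g)(\mathbb C)}\mathfrak g_{d,y}\wedge P .$$

For $\tau$ in the upper half-plane, put $y=\operatorname{Im}\tau$ and $q=e^{2\pi i\tau}$. Consider
$$\mathcal E(\tau,s)=\frac{(-1)^g\,\Gamma(k+s)\,\zeta(k+2s)}{(2\pi)^k\pi^s}\cdot\frac12\sum_{\gcd(a,b)=1}\frac{y^s}{(a\tau+b)^k|a\tau+b|^{2s}},$$
and let $\mathcal E_d(\tau,s)$ be the $d$-th term of its Fourier expansion. With $V=\int_{Z(1)}\lambda_1^n>0$, set
$$K_{t\lambda_1^n}=V,\qquad K_{\lambda_1^{n+1}}=\frac{2(n+1)(g-1)}{2g-1}\,V .$$

**Theorem A.** *For every $d\ne0$,*
$$\widehat{\deg}\big(\widehat Z(d,y)\cdot P\big)\,q^d=\frac{d}{ds}\bigg|_{s=0}\Big(\tfrac12K_P+H_P(1)\,s\Big)\mathcal E_d(\tau,s).$$

The single number $H_P(1)$ enters as a normalization, and we do not evaluate it. We also do not treat the constant term.

### 1.2. Heights

The main work is the following formula.

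**Theorem B.** *For every $d>0$,*
$$H_P(d)=\sigma(d)H_P(1)+\frac{K_P}2\sum_{ab=d}a^{k-1}\log\frac ab .$$

Let $Z^\circ(d)\subseteq Z(d)$ be the locus where $x$ is injective. Its image in $\mathcal A_g$ is the irreducible Noether–Lefschetz locus $\mathrm{NL}_{g,d}$. The normalized Faltings height of this locus is
$$h(\mathrm{NL}_{g,d})=\frac{\widehat{\deg}(\widehat\omega_A^{\,n+1}\mid Z^\circ(d))}{(n+1)\int_{Z^\circ(d)}\lambda_1^n}.$$

**Corollary C.** *For every $d>0$,*
$$h(\mathrm{NL}_{g,d})=h(\mathrm{NL}_{g,1})+\frac{g-1}{2g-1}\bigg(\log d+\sum_{p^j\|d}\frac{(p-1)\,p^{k-1}\,(1-p^{-j(k-1)})}{(p^{k-1}-1)(p^{k-1}-p)}\log p\bigg).$$

### 1.3. Local decomposition

On a cover of $Z(d)$, the abelian variety $A$ is isogenous to a product $E\times B$. Faltings heights of isogenous abelian varieties differ by a sum of local terms [Fa]. Chen [Ch] uses this to compute heights of special $1$-cycles one prime at a time. Our cycles have large dimension, so the local terms are intersection numbers on special fibers. We compute them in two steps.

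First, the derivative $\ell=\operatorname{Lie}x$ is a section of the rank $g$ bundle $\mathcal F=\omega_E\otimes\operatorname{Lie}A$, and it vanishes only in positive characteristic. Modulo Mumford's relations, $P$ is a multiple of $c_g(\mathcal F)$. We show that these relations contribute nothing to the change of height. This is a counterpart, for semi-abelian schemes, of the isogeny invariance visible in Köhler's formula for arithmetic Pontryagin classes [Kö]. Only the localized Euler class of $\ell$ remains.

Second, the zero scheme of $\ell$ at $p$ has another description. It is the zero scheme of $p\ell$ on the pullback of $Z(d/p)$ along a lift of Frobenius of the modular curve. The two descriptions give the same intersection number, which yields a recursion in $d$. In particular, we never need to describe the supersingular components.

### 1.4. Outline

Part 1 sets up the cycles and their integral models. Part 2 carries out the two steps above and proves Theorem B and Corollary C. Part 3 computes the Green integrals and proves Theorem A. Appendix A contains the intersection theory used to compare the two descriptions. All Chow groups have rational coefficients.

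# Part 1. Special cycles

## 2. The generic fiber

We write $N_r=r(r+1)/2$, so that $n=N_{g-1}+1$.

### 2.1. Models and heights

A *model* of an irreducible component of $Z(d)$ is a normal integral scheme $\mathcal Y$, projective and flat over $\mathbb Z$, with a dominant rational map of finite degree $r$ to that component. We require that $E$ and $A$ extend to semi-abelian schemes over $\mathcal Y$.

We replace $\mathcal Y$ by alterations freely. By Gabber's lemma [De], we may assume that any finite list of abelian varieties over its function field extends to semi-abelian schemes. Homomorphisms between them then extend [FC, I.2.7]. We may also assume that the principally polarized ones are pulled back from smooth toroidal compactifications of level $M$ over $\mathbb Z[1/M]$, for both $M=5$ and $M=7$.

Let $\sum'$ denote a sum over the components of $Z(d)$, with one model for each, weighted by $1/r$. Define
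$$\int_{Z(d)}Q=\sum\nolimits'\deg(Q\cap[\mathcal Y_{\mathbb Q}]),\qquad H_P(d)=\sum\nolimits'\widehat{\deg}(P\mid\mathcal Y).$$
The Faltings metrics are good in the sense of [Mu], so the heights are defined on a regular alteration by [BKK]. By the projection formula they do not depend on the models.

Besides multilinearity, we use the following rule. Let $\widehat L=\mathcal O(D)$ with $D$ vertical and $\|1\|=e^{-c}$ constant. Then
$$\widehat{\deg}(\widehat L\cdot Q)=c\deg(Q\cap[\mathcal Y_{\mathbb Q}])+\sum_p\deg_{\mathbb F_p}(Q\cap[D])\log p. \tag{2.1}$$

### 2.2. Comparison isogenies

Let $(E,A,x)$ be a geometric point of $Z(d)$. Put $E'=x(E)$, and let $m$ be the degree of $E\to E'$. The complementary abelian subvariety $A'\subset A$ has polarization type $(1,\dots,1,d')$, where $d'=d/m$.

Choose a symplectic basis $a_i,b_i$ for the lattice of $A'$, with $\langle a_i,b_i\rangle=d_i$. The sublattice spanned by the $a_i$ and the $(d/d_i)b_i$ carries $d$ times a unimodular form. It defines a principally polarized $B$ with an isogeny $B\to A'$. On a suitable model we therefore have a *comparison isogeny*
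$$\psi\colon A_0:=E\times B\longrightarrow A,\qquad \psi|_E=x,\qquad \psi^\dagger\psi=d .$$
It identifies $\Omega_A$ with $\Omega_{A_0}$ over $\mathcal Y_{\mathbb Q}$.

Set $\sigma^\circ(d)=d^{k-1}\prod_{p\mid d}(1-p^{2-k})$. The following count also appears in [IL].

**Lemma 2.1.** *The maps $\mathcal Y\dashrightarrow Z(1)$ given by $(E,B)$ have total weighted degree $\sigma(d)$. The part $Z^\circ(d)$ contributes $\sigma^\circ(d)$. In particular, $\int_{Z(d)}Q=\sigma(d)\int_{Z(1)}Q$ for every polynomial $Q$ in $t$ and the $\lambda_i$.*

*Proof.* The weighted degree is the ratio of the integrals of $\lambda_1^n$. We may therefore compute it using any finite étale correspondences given by isogenies.

A point of $Z^\circ(d)$ consists of $E$, $A'$, and an anti-symplectic isomorphism from $E[d]$ to the kernel of the polarization of $A'$. There are $|\mathrm{SL}_2(\mathbb Z/d)|$ such isomorphisms. Each $A'$ has $|\mathbb P^1(\mathbb Z/d)|$ principally polarized quotients by a cyclic group of order $d$. Each principally polarized variety of dimension $g-1$ arises in $|\mathbb P^{2g-3}(\mathbb Z/d)|$ such ways. So the ratio for $Z^\circ(d)$ is
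$$|\mathrm{SL}_2(\mathbb Z/d)|\cdot|\mathbb P^{2g-3}(\mathbb Z/d)|\,/\,|\mathbb P^1(\mathbb Z/d)|=\sigma^\circ(d).$$

The part of $Z(d)$ with $|\ker x|=m$ covers $Z^\circ(d/m)$ with degree $\sigma_1(m)=\sum_{a\mid m}a$. Finally, $\sum_{m\mid d}\sigma_1(m)\sigma^\circ(d/m)=\sigma(d)$. ∎

### 2.3. Tautological classes

Let $\alpha_1,\dots,\alpha_g$ be the Chern roots of $\Omega_A$, and let $\pi_l=\sum_i\alpha_i^l$. For even $l>0$, the class $\pi_l$ vanishes in the cohomology of smooth toroidal compactifications [Mu]. By smooth proper base change, it is also numerically trivial in every characteristic prime to the level.

The ring
$$\mathsf R=\mathbb Q[t,\lambda_1,\dots,\lambda_g]/(t^2,\pi_2,\pi_4,\dots)$$
is the cohomology of $\mathbb P^1\times\mathrm{LG}_g$, where $\mathrm{LG}_g$ is the Lagrangian Grassmannian. Let $\langle\,\cdot\,\rangle$ be integration in its top degree $n+g$. In $\mathsf R$ we have $\lambda_g^2=0$ and $\lambda_{g-1}^2=2\lambda_g\lambda_{g-2}$. Put
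$$e=c_g(\mathcal F)=\prod_i(t-\alpha_i),\qquad e'=c_{g-1}(\mathcal F).$$
For a polynomial $\beta$ of degree $n+1-g$, set $\kappa(\beta)=\int_{Z(1)}\beta e'$.

**Lemma 2.2.**

1. *The ring $\mathsf R/(e)$ has top degree $n$, and $\mathsf R/(t,e)$ has top degree $n-1$. Hence we can write*
$$P=e\beta+\sum_{l\text{ even}}\pi_l\beta_l+t^2\beta'. \tag{2.2}$$
2. *There is $c_0>0$ such that $\int_{Z(1)}Q=c_0\langle Q(\lambda_g+t\lambda_{g-1})\rangle$ for all $Q$.*
3. *For any $\beta$ and any $a\in\mathbb Q$, we have $\kappa(\beta(at,\lambda))=a\,\kappa(\beta)$.*
4. *For $\beta$ as in (2.2), we have $-\kappa(\beta)=c_0\langle P(\lambda_{g-1}+2t\lambda_{g-2})\rangle=K_P$.*

*Proof.* Setting $\alpha_g=t$ identifies $\mathsf R/(e)$ with the cohomology of $\mathbb P^1\times\mathrm{LG}_{g-1}$. This proves (1).

In $\mathsf R$ we have
$$e=(-1)^g(\lambda_g-t\lambda_{g-1}),\qquad e'=(-1)^{g-1}(\lambda_{g-1}-2t\lambda_{g-2}).$$
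Both functionals in (2) factor through the one-dimensional top degree of $\mathsf R/(e)$, and both are positive on $\lambda_1^n$. This proves (2).

For either choice of sign,
$$(\lambda_g\pm t\lambda_{g-1})(\lambda_{g-1}\mp2t\lambda_{g-2})=\lambda_g\lambda_{g-1}.$$
So $\kappa(\beta)=(-1)^{g-1}c_0\langle\beta\lambda_g\lambda_{g-1}\rangle$. This depends only on the part of $\beta$ linear in $t$, which gives (3). The other choice of sign gives the first equality in (4). For $P=t\lambda_1^n$, the second equality follows from (2).

For $P=\lambda_1^{n+1}$, we use Schubert calculus [Pr, §6]. Let $\mu$ be the strict partition with parts $\{1,\dots,g\}\setminus\{j\}$, and let $l(\mu)$ be its length. Chevalley's rule and Schur's count of shifted tableaux give
$$\int_{\mathrm{LG}_g}\lambda_1^{N_g-j}\lambda_j=2^{|\mu|-l(\mu)}\frac{|\mu|!}{\prod\mu_i!}\prod_{i<i'}\frac{\mu_i-\mu_{i'}}{\mu_i+\mu_{i'}}=C_g\,\frac{(N_g-j)!\,(g+j)!}{2^j\,j!\,(g-j)!}$$
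for $0\le j\le g$, with $C_g$ independent of $j$. The ratio of the values at $j=g-2$ and $j=g-1$ is $(n+1)(g-1)/(2g-1)$, as required. ∎

## 3. Integral models

Fix a prime $p$ and a level $M\in\{5,7\}$ with $M\neq p$. Over $\mathbb Z_p$, identify $X_1(M)$ with $\mathbb P^1$, and let $U$ be the complement of the cusps. Let $\overline S$ be a smooth projective toroidal compactification of $\mathcal A_g$ with level $M$, and let $G$ be its semi-abelian scheme. Set
$$X=U\times\overline S\ \subset\ \overline X=\mathbb P^1\times\overline S,\qquad \mathcal N=\operatorname{Lie}E\otimes\operatorname{Lie}G,\qquad\mathcal F=\omega_E\otimes\operatorname{Lie}G .$$
Let $X^{ss}\subset X_{\mathbb F_p}$ be the locus where $E$ is supersingular. It is proper.

### 3.1. Complete intersections

The scheme $\underline{\mathrm{Hom}}(E,G)$ is separated and unramified over $X$. Over the interior of $\overline S$, pull back the Poincaré bundle along the graph of the polarization. Since $G$ is regular, this extends to a line bundle $\mathcal L$ on $G$. Let $Z_d\subset\underline{\mathrm{Hom}}(E,G)$ be the open and closed locus where $\deg x^*\mathcal L=2d$.

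**Proposition 3.1.** *The scheme $Z_d$ is reduced and flat over $U$, and it contains the pullback of $Z(d)$ as a dense open subscheme. The map $Z_d\to X$ is finite. Étale locally it is a regular immersion with normal bundle $\mathcal N$.*

*Proof.* The obstruction to deforming the pointed morphism $x$ lies in $H^1(E,\mathcal O)\otimes\operatorname{Lie}G$. This gives a surjection from $\mathcal N^\vee$ onto the conormal sheaf. Thus $Z_d$ is étale locally cut out by $g$ equations.

Fix a geometric point $E$ of $U$. We claim that the pairs $(A,x)$, with $x\neq0$ and $A$ principally polarized of dimension $h$, depend on at most $N_{h-1}$ parameters.

There are countably many possibilities for $E\to E'=x(E)$. Given this map, the pair is determined by the polarized complement $(A',\theta')$ and an isomorphism $E'[d']\cong\ker\theta'$, for some $d'$. By Norman–Oort [NO], the moduli space of $(A',\theta')$ has dimension $N_{h-1}$, and in characteristic $p$ its ordinary locus is dense.

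The scheme $\underline{\mathrm{Aut}}(E'[d'])$ has dimension $0$ unless $E'$ is supersingular and $p\mid d'$. In that case it has dimension $1$. Indeed, the Dieudonné module of $E'[p^j]$ has a generator $w$ with $Fw=Vw$. Its endomorphisms are $w\mapsto aw+bFw$, where $a$ and $pb$ are fixed by the square of Frobenius. In this case $A'$ is not ordinary, which costs one parameter. The claim follows.

Now consider a boundary stratum of toric rank $r\geq1$. Up to finite maps, it is fibered in tori of dimension at most $N_r-1$ over the space of pairs $(B,c)$. Here $B$ is the abelian part of $G$, and $c\in(B^\vee)^r$ is the extension class. The map $x$ is determined by the nonzero map $x_B\colon E\to B$, which satisfies $x_B^\vee(c)=0$. So this stratum contributes dimension at most
$$N_{g-r-1}+r(g-r-1)+N_r-1=N_{g-1}-1 .$$

Since $N_g-g=N_{g-1}$, the $g$ equations form a regular sequence on each fiber over $U$. This gives flatness, the normal bundle, and the density of the interior. In characteristic $0$ the interior is smooth, because Kodaira–Spencer theory makes the obstruction map from the tangent space to $\mathcal N$ surjective. A generically reduced local complete intersection is reduced.

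Finally, $Z_d$ has finitely many irreducible components, as $Z(d)$ does. For each one, normalize the closure of its image in $X$ inside its function field. The map $x$ extends to this normalization, so the component is the image of a finite $X$-scheme. Hence $Z_d\to X$ is finite. ∎

### 3.2. The ordinary locus

**Lemma 3.2.** *Let $x\colon E\to G$ be a homomorphism of semi-abelian schemes over a Noetherian local ring of residue characteristic $p$. Suppose that the closed fiber of $E$ is an ordinary elliptic curve or a one-dimensional torus, and that $x$ has finite kernel there. Then the coordinates of $\operatorname{Lie}x$ generate the ideal $(p^j)$ for some $j\ge0$.*

*Proof.* Pass to the completed strict henselization, so that $\widehat E\cong\widehat{\mathbb G}_m$. On the closed fiber, the kernel of $x$ on $\widehat E$ is some $\mu_{p^j}$. There are no nonzero homomorphisms from $\mu_{p^j}$ to a vector group. By induction, $x$ kills $\mu_{p^j}$ over every Artinian quotient.

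Thus $x=x'\circ[p^j]$ on formal groups, with $x'$ injective on the closed fiber. Then $\operatorname{Lie}x=p^j\operatorname{Lie}x'$, and $\operatorname{Lie}x'$ is nonzero on the closed fiber. ∎

The lemma applies on $Z_d$ away from $X^{ss}$. It also applies on models, including at the cusps, because $x^\dagger x=d$ there.

# Part 2. Heights

## 4. Change along isogenies

### 4.1. Power sums

Fix $p$ and a model $\mathcal Y$, localized at $p$, and write $\Pi=\operatorname{div}(p)$. For Cartier divisors $D,D'$ supported in the special fiber, we have $D\cdot[D']=D'\cdot[D]$ in $\mathrm{CH}_*(\mathcal Y_{\mathbb F_p})$ [Fu, §§2.4, 20.1]. In particular, $D\cdot[\Pi]=0$.

Let $\psi\colon G\to G'$ be an isogeny of semi-abelian schemes over $\mathcal Y$ with abelian generic fibers. Define
$$\delta_l(\psi)=l!\,\mathrm{ch}_l\big(\Omega_{G'}\xrightarrow{\psi^*}\Omega_G\big)\cap[\mathcal Y]\ \in\ \mathrm{CH}_*(\mathcal Y_{\mathbb F_p}),$$
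using the localized Chern character [Fu, §18.1]. This is additive under composition. Let $\psi^\vee$ be the extension of the dual isogeny.

**Proposition 4.1.** *For $l\ge2$, we have $\delta_l(\psi^\vee)=(-1)^l\delta_l(\psi)$.*

*Proof.* After an alteration, we may factor $\psi$ into isogenies of prime degree. Degrees prime to $p$ contribute nothing, so suppose that $\deg\psi=p$.

Let $D$ and $D'$ be the divisors of $\det\psi^*$ and $\det\psi^{\vee*}$. Over a discrete valuation ring, the differents of dual isogenies of semistable abelian varieties have product equal to the degree [Ra, §2.1]. Since $\mathcal Y$ is normal, this gives $D+D'=\Pi$.

The group scheme $\ker\psi$ is quasi-finite, flat and separated, of generic rank $p$. Its fibers along $D$ are not étale, so they have rank $p$. It is therefore finite flat of order $p$ near $D$. By Oort–Tate [OT], its conormal module is the cokernel of a map $\mathcal I^{\otimes p}\to\mathcal I$, for a line bundle $\mathcal I$ defined near $D$. Hence
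$$\operatorname{coker}\psi^*=\mathcal I|_D,\qquad \mathcal I^{\otimes(p-1)}\cong\mathcal O(-D).$$

Put $u=D/(p-1)$. The localized Chern character is $e^{-u}-e^{-pu}$, so
$$\delta_l(\psi)=(-1)^l(1-p^l)u^l .$$
The same formula holds for $\psi^\vee$, with $u'=\Pi/(p-1)-u$. For $l\ge2$ we have $u'^l=(-u)^l$. ∎

For a comparison isogeny, additivity gives $\delta_l(\psi)+\delta_l(\psi^\vee)=\delta_l([d])$. We conclude that
$$\delta_l(\psi)=\tfrac12\,v_p(d)\;l\,\pi_{l-1}\cap[\Pi]\qquad\text{for even }l>0. \tag{4.1}$$

### 4.2. Decomposition over primes

Take models on which the zero scheme of $\ell=\operatorname{Lie}x$ is a Cartier divisor $D$. This divisor is vertical, and $\mathcal O(D)$ is a subbundle of $\mathcal F$. For $\beta$ of degree $n+1-g$, define
$$\varepsilon_p(d,\beta)=\sum\nolimits'\deg_{\mathbb F_p}\big(\beta\;c_{g-1}(\mathcal F/\mathcal O(D))\cap[D]\big). \tag{4.2}$$
This vanishes if $p\nmid d$, because $x^\dagger x=d$.

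**Proposition 4.2.** *For $\beta$ as in (2.2),*
$$H_P(d)-\sigma(d)H_P(1)=-\tfrac12\kappa(\beta)\sigma(d)\log d+\sum_p\varepsilon_p(d,\beta)\log p .$$

*Proof.* Choose a comparison isogeny $\psi\colon A_0\to A$. After a modification, $\operatorname{Lie}A_0$ and $\operatorname{Lie}A$ have full flags of subbundles that correspond under $\psi$ in characteristic $0$. We take the flag of $\operatorname{Lie}A_0$ to begin with $\operatorname{Lie}E$.

The maps on graded pieces vanish along vertical divisors $D_1,\dots,D_g$, with $D_1=D$. If $\alpha_i^0$ are the resulting Chern roots of $\Omega_{A_0}$, then $\alpha_i=\alpha^0_i-D_i$ and $\alpha_1^0=t$.

For a polynomial $Q$, expand formally $Q(t,\alpha)-Q(t,\alpha^0)=\sum_iQ_iD_i$, and set
$$\delta(Q)=\sum_iQ_i\cap[D_i].$$
This vertical class is independent of the expansion, since $D_i\cdot[D_j]=D_j\cdot[D_i]$. It satisfies
$$\delta(QQ')=Q'(t,\alpha)\,\delta(Q)+Q(t,\alpha^0)\,\delta(Q').$$

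Let $\partial=\sum_i\partial/\partial\alpha_i$, so that $\partial\lambda_1=g$ and $\partial e=-e'$. The map $\psi^*$ identifies $\omega_A$ with $\omega_{A_0}(-\sum D_i)$, and it multiplies Faltings norms by $d^{g/2}$. By Lemma 2.1 and (2.1),
$$H_P(d)-\sigma(d)H_P(1)=\tfrac12\log d\int_{Z(d)}\partial P+\sum_p\sum\nolimits'\deg_{\mathbb F_p}\delta(P)\,\log p. \tag{4.3}$$

The right side is linear in $P$, so we evaluate it on each term of (2.2). The term $t^2\beta'$ contributes zero.

Consider $\pi_l\beta_l$. Since $\pi_l$ is numerically trivial, its first contribution is $\frac12\log d\int\beta_l\,\partial\pi_l$. We have $\delta(\pi_l)=-\delta_l(\psi)$. By (4.1) and specialization, its contribution at $p$ is $-\frac12v_p(d)\log p\int\beta_l\,\partial\pi_l$. These contributions sum to zero.

Finally, consider $e\beta$. We have $e(t,\alpha^0)=0$ and
$$\delta(e)=\prod_{i\ge2}(t-\alpha_i)\cap[D_1]=c_{g-1}(\mathcal F/\mathcal O(D))\cap[D].$$
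Also $\int_{Z(d)}\partial(e\beta)=-\sigma(d)\kappa(\beta)$. This gives the formula. ∎

## 5. Local terms: non-Archimedean

### 5.1. Homomorphisms with zero derivative

The next lemma is what Grothendieck–Messing theory predicts. We give a direct proof, which includes $p=2$.

**Lemma 5.1.** *Let $R$ be a ring in which $p$ is nilpotent. Let $E$ and $E_1$ be elliptic curves over $R$, with an identification $E_1\cong E^{(p)}$ over $R/p$. Let $G$ be a semi-abelian scheme over $R$. There is a bijection*
$$\{x\colon E\to G\ :\ \operatorname{Lie}x=0\}\ \cong\ \{x_1\colon E_1\to G\ :\ p\operatorname{Lie}x_1=0\}.$$
*It commutes with base change, and $x=x_1\circ\mathrm{Fr}$ modulo $p$.*

*Proof.* Consider the fppf sheaf $\mathcal G\colon R'\mapsto E^{(p)}(R'/p)$. Reduction followed by Frobenius gives a map $a\colon E\to\mathcal G$. Reduction gives a map $b\colon E_1\to\mathcal G$.

The map $b$ is surjective by smoothness. The map $a$ is surjective because Frobenius lifts, on affine open subsets, to finite flat morphisms from $E$ to $E_1$. We show that both sets in the lemma equal $\operatorname{Hom}(\mathcal G,G)$.

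Work locally on $R$. In formal coordinates $T$, we have
$$\ker a=\{T^p\in(p)\},\qquad \ker b=\{T\in(p)\}.$$
Write either homomorphism as a vector-valued series $\sum c_mT^m$. Pulling back invariant differentials shows that the entries of $mc_m$ lie in the ideal generated by the entries of $c_1$.

Suppose $\operatorname{Lie}x=0$, so that $mc_m=0$ for all $m$. On $\ker a$ we have $T^m\in(p^{\lfloor m/p\rfloor})$, and $\lfloor m/p\rfloor\ge v_p(m)$. Hence $x$ kills $\ker a$.

Suppose $p\operatorname{Lie}x_1=0$, so that $pmc_m=0$ for all $m$. On $\ker b$ we have $T^m\in(p^m)$, and $m\ge1+v_p(m)$. Hence $x_1$ kills $\ker b$.

For the converses, evaluate at $T=\epsilon$ and at $T=p\epsilon$ over $R[\epsilon]/(\epsilon^2)$. ∎

### 5.2. Recursion

**Proposition 5.2.** *For every $\beta$ of degree $n+1-g$,*
$$\varepsilon_p(d,\beta)=\kappa(\beta)\sum_{j\ge1,\ p^j\mid d}\sigma(d/p^j).$$

*Proof.* We may assume $p\mid d$. We use the notation of §3.

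*Step 1: a second description of the zero scheme.* Let $\Phi\colon\mathbb P^1\to\mathbb P^1$ be the map $z\mapsto z^p$. Replace $U$ by $U\cap\Phi^{-1}(U)$, which has the same special fiber. Put
$$E_1=\Phi^*E,\qquad Z'=\Phi^*Z_{d/p},\qquad \mathcal N'=\Phi^*\mathcal N,\qquad\mathcal F'=\Phi^*\mathcal F .$$
Let $\ell_1$ be the derivative of the universal map $x_1\colon E_1\to G$ on $Z'$. Since $\Phi$ is flat and generically étale, $Z'$ is again a reduced local complete intersection.

By Proposition 3.1 and Lemma 3.2, the pairs $(Z_d,\ell)$ and $(Z',p\ell_1)$ are admissible in the sense of §A.1. By Lemma 5.1, they have the same zero scheme $\mathcal K$ over $X$.

In characteristic $p$, the obstruction to deforming $x_1\circ\mathrm{Fr}$ is the Frobenius pullback of the obstruction for $x_1$. So over the ordinary locus, the induced identification $\mathcal N'\cong\mathcal N$ is the Hasse invariant. It extends to an isomorphism at the cusps. Also, $t^2=0$ implies
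$$c(\mathcal N)c(\mathcal F)=c(\operatorname{Lie}G)^2=c(\mathcal N')c(\mathcal F').$$
Proposition A.1 and Lemma A.2 now give
$$\varepsilon(Z_d,\ell;\beta)=\varepsilon(Z',p\ell_1;\beta). \tag{5.1}$$

*Step 2: passage to models.* We check that each side of (5.1) is computed on models by the expression in (4.2).

Over $X$, the divisor $D$ is the pullback of the exceptional divisor of the blow-up along $\mathcal K$. Near the cusps, $\mathcal O(D)$ is trivialized by a power of $p$, by Lemma 3.2. So the components of $D$ not lying over a cusp compute the completed Segre class of §A.1.

On a component lying over a cusp, the integrand is $\beta e'$. There $t$ is numerically trivial, and $e=0$ because $\mathcal F$ has a trivial line subbundle. The component has dimension $n$, so it contributes zero by Lemma 2.2(1).

*Step 3: the recursion.* If $\ell_1$ has divisor $D$ on a model, then $p\ell_1$ has divisor $D+\Pi$ and spans the same line subbundle. The map $\Phi$ has degree $p$, and $\Phi^*t=pt$. Put $\beta_p=\beta(t/p,\lambda)$, so that $\beta=\Phi^*\beta_p$.

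After dividing by the degree of the level structure, (5.1) becomes
$$\varepsilon_p(d,\beta)=p\Big(\varepsilon_p(d/p,\beta_p)+\int_{Z(d/p)}\beta_p\,e'\Big)=p\,\varepsilon_p(d/p,\beta_p)+p\,\sigma(d/p)\,\kappa(\beta_p).$$
Lemma 2.2(3) gives $p\,\kappa(\beta_p)=\kappa(\beta)$. The proposition follows by induction on $v_p(d)$. ∎

### 5.3. Global heights

*Proof of Theorem B.* We have
$$\sum_{p^j\mid d}\sigma(d/p^j)\log p=\sum_{ab=d}a^{k-1}\log b,$$
where the first sum runs over prime powers greater than $1$. Propositions 4.2 and 5.2 therefore give
$$H_P(d)-\sigma(d)H_P(1)=-\kappa(\beta)\sum_{ab=d}a^{k-1}\big(\tfrac12\log(ab)-\log b\big).$$
Now apply Lemma 2.2(4). ∎

*Proof of Corollary C.* Take $P=\lambda_1^{n+1}$, and let $H^\circ(d)$ be the height of $Z^\circ(d)$. Since $P$ depends only on $A$, we have $H_P(d)=\sum_{m\mid d}\sigma_1(m)H^\circ(d/m)$.

Define a multiplicative function $\sigma_s^\circ$ by
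$$\sum_{m\mid d}\sigma_1(m)\sigma_s^\circ(d/m)=\sum_{ab=d}a^{k-1+s}b^{-s}.$$
Then $\sigma_0^\circ=\sigma^\circ$. Inverting the convolution in Theorem B gives
$$h(\mathrm{NL}_{g,d})-h(\mathrm{NL}_{g,1})=\frac{g-1}{2g-1}\,\frac d{ds}\Big|_{s=0}\log\sigma_s^\circ(d).$$

With $r=p^{k-1}$, we have
$$\sum_{j\ge0}\sigma_s^\circ(p^j)T^j=\frac{(1-T)(1-pT)}{(1-rp^sT)(1-p^{-s}T)}.$$
The derivative at $s=0$ is $\log p\cdot\frac{1-pT}{1-rT}\big(\frac{rT}{1-rT}-\frac T{1-T}\big)$. Dividing its $j$-th coefficient by $\sigma^\circ(p^j)=r^{j-1}(r-p)$ gives
$$\Big(j+\frac{(p-1)(r-r^{1-j})}{(r-1)(r-p)}\Big)\log p ,$$
as required. ∎

# Part 3. Eisenstein series

## 6. Local terms: Archimedean

### 6.1. Green currents

Let $\mathbb D=\mathfrak H_1\times\mathfrak H_g$ and $\Gamma=\mathrm{SL}_2(\mathbb Z)\times\mathrm{Sp}_{2g}(\mathbb Z)$. Give $L=\operatorname{Hom}(\mathbb Z^2,\mathbb Z^{2g})$ the quadratic form $\deg x=\langle xe_1,xe_2\rangle$.

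At a point of $\mathbb D$, an element $x\in L_{\mathbb R}$ splits into a complex linear part $x^+$ and an antilinear part $x^-$. For the norms given by the polarizations,
$$\deg x=|x^+|^2-|x^-|^2 .$$
The part $x^-$ is a holomorphic section of $\mathcal N$. Its zero loci $\mathbb D_x$, for $x\in L$ of degree $d$, uniformize $Z(d)$.

Let $\nabla$ be the Chern connection of $\mathcal N$. Put
$$\Theta=\tfrac i{2\pi}\nabla^2,\qquad T_x=\tfrac i{2\pi}\nabla x^-\wedge(\nabla x^-)^* .$$
Let $\mathfrak B$ be the linear map sending $u^m$ to $1/m!$. Define
$$\varphi(x)=e^{-|x^-|^2}\,\mathfrak B\,c_g(\Theta+uT_x),\qquad \nu(x)=e^{-|x^-|^2}\,\mathfrak B\,c_{g-1}(\Theta+uT_x).$$
These are the Mathai–Quillen form and its transgression [BGS, §3].

For $\deg x\neq0$, the form $\varphi(\sqrt a\,x)$ tends to $\delta_{\mathbb D_x}$ as $a\to\infty$. The current $\xi(x)=\int_1^\infty\nu(\sqrt a\,x)\,da/a$ satisfies $dd^c\xi(x)+\delta_{\mathbb D_x}=\varphi(x)$. Following García and Sankaran [Ga, GS], we set
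$$\mathfrak g_{d,y}=\sum_{x\in L,\ \deg x=d}\xi\big(\sqrt{4\pi y}\;x\big).$$

### 6.2. Gaussian integrals

Fix a point of $\mathbb D$. The invariant Chern forms satisfy the relations of $\mathsf R$. We may therefore identify top degree forms at this point with numbers, in such a way that a polynomial $Q$ in Chern forms corresponds to $\langle Q\rangle$.

**Lemma 6.1.** *For $0<\operatorname{Re}w<1$ and $Q$ of degree $n$,*
$$\int_{L_{\mathbb R}}\varphi(x)\wedge Q\;e^{-w\deg x}dx=\frac{\pi^k}{w^k}\,\big\langle Q(\lambda_g+t\lambda_{g-1})\big\rangle,$$
$$\int_{L_{\mathbb R}}\nu(x)\wedge P\;e^{-w\deg x}dx=\frac{\pi^k}{w^{k-1}(1-w)}\,\big\langle P(\lambda_{g-1}+2t\lambda_{g-2})\big\rangle .$$

*Proof.* We may assume $w$ is real. Take bounded coordinates $(z_1,z_2)$ centered at the given point, with $z_2$ a symmetric matrix. At the center,
$$\theta:=\nabla x^-=x^+dz_1-dz_2\,\overline{x^+},\qquad \Theta=-\tfrac i{2\pi}(dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2).$$

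Let $\mathbb E$ denote the average over $x^+$ for the Gaussian weight $e^{-w|x^+|^2}$. Then $\mathbb E\,T_x=-\Theta/w$. Symmetry of $z_2$ gives $\mathbb E(\theta_i\wedge\theta_j)=0$.

An $m\times m$ minor of $T_x$ equals $m!$ times the product of its diagonal entries. By Wick's formula, the average of that product is the corresponding minor of $\mathbb E\,T_x$. Hence
$$\mathbb E\,\mathfrak B\,c_j(\Theta+uT_x)=c_j(\Theta+\mathbb E\,T_x)=(1-1/w)^jc_j(\mathcal N).$$

The Gaussian integrals over $x^+$ and $x^-$ contribute $\pi^kw^{-g}(1-w)^{-g}$. Finally,
$$(-1)^gc_g(\mathcal N)=\lambda_g+t\lambda_{g-1},\qquad(-1)^{g-1}c_{g-1}(\mathcal N)=\lambda_{g-1}+2t\lambda_{g-2}.$$
Both formulas follow. ∎

The function $w^{1-k}(1-w)^{-1}$ is the two-sided Laplace transform of
$$F(r)=\int_{\max(r,0)}^\infty\frac{u^{k-2}}{(k-2)!}\,e^{r-u}du .$$

**Proposition 6.2.** *For $d\ne0$, put $v=4\pi|d|y$. Then*
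$$\int_{\Gamma\backslash\mathbb D}\mathfrak g_{d,y}\wedge P=K_P\,\sigma(d)\,(k-1)!\int_v^\infty F(\operatorname{sgn}(d)\,u)\,u^{-k}du ,$$
*and the integral on the left converges absolutely.*

*Proof.* Let $\Psi(x)$ be an equivariant family of top degree forms. Its value at the base point is a function on $L_{\mathbb R}$. Let $\rho_\Psi$ be the density of the pushforward of this function under $\deg$.

The group $\mathrm{SL}_2(\mathbb R)\times\mathrm{Sp}_{2g}(\mathbb R)$ acts transitively on $\{\deg x=d\}$. The integral points form finitely many $\Gamma$-orbits, with stabilizers of finite covolume. Unfolding gives
$$\int_{\Gamma\backslash\mathbb D}\sum_{\deg x=d}\Psi(\sqrt a\,x)=\mu(d)\,a^{1-k}\rho_\Psi(ad), \tag{6.1}$$
where $\mu(d)$ is independent of $\Psi$ and $a$. Precomposition with $\operatorname{diag}(1,-1)$ shows that $\mu(-d)=\mu(d)$.

To find $\mu(d)$ for $d>0$, take $\Psi=\varphi\wedge\lambda_1^n$ and let $a\to\infty$. The stabilizer of $x$ acts cocompactly on $\{|x^-|\le1\}$, and the contribution of the complement decays exponentially. So the left side of (6.1) tends to $\int_{Z(d)}\lambda_1^n$. Lemmas 6.1, 2.1 and 2.2(2) give
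$$\mu(d)\,\pi^k|d|^{k-1}=(k-1)!\,c_0\,\sigma(d).$$

Now take $\Psi=\nu\wedge P$. By Lemmas 6.1 and 2.2(4), the quantity (6.1) equals
$$K_P\,\sigma(d)\,(k-1)!\,(a|d|)^{1-k}F(ad).$$
Integrating against $da/a$ over $a\geq4\pi y$ gives the formula.

For absolute convergence, note that $|\Psi(x)|\ll(1+|x^+|^2)^{g-1}e^{-|x^-|^2}$. Hence (6.1) for $|\Psi|$ is $O(1/a)$ as $a\to\infty$. ∎

### 6.3. Fourier coefficients

*Proof of Theorem A.* Poisson summation gives the classical expansion
$$\mathcal E_d(\tau,s)=\Big(\sum_{ab=|d|}a^{k-1+s}b^{-s}\Big)W_\pm(v,s)\,q^d,$$
where $\pm$ is the sign of $d$ and
$$W_+(v,s)=\frac{v^s}{\Gamma(s)}\int_0^\infty e^{-vr}(1+r)^{k+s-1}r^{s-1}dr,\qquad W_-(v,s)=\frac{v^s}{\Gamma(s)}\int_0^\infty e^{-v(1+r)}r^{k+s-1}(1+r)^{s-1}dr .$$

At $s=0$ we have $W_+=1$ and $W_-=0$. Their derivatives in $s$ at $0$ are
$$W_+'(v)=\int_0^\infty e^{-vr}\,\frac{(1+r)^{k-1}-1}{r}\,dr,\qquad W'_-(v)=\int_0^\infty e^{-v(1+r)}\frac{r^{k-1}}{1+r}\,dr .$$
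Both tend to $0$ as $v\to\infty$. Differentiating in $v$, with one integration by parts for $W'_+$, gives
$$-\frac{d}{dv}W'_\pm(v)=(k-1)!\,v^{-k}F(\pm v).$$

Proposition 6.2 therefore says that $\int\mathfrak g_{d,y}\wedge P=K_P\,\sigma(d)\,W'_\pm(v)$. This proves the theorem for $d<0$. For $d>0$, add the formula of Theorem B. ∎

# Appendix A. Completed Segre classes

A virtual class can be expressed through the Segre class of the underlying scheme [Si]. We need a version of this fact on an open scheme, which keeps track of degrees at the cusps.

## A.1. Terminology

Let $X^{ss}\subset X\subset\overline X$ be as in §3. An *admissible pair* $(Z,\ell)$ consists of the following data.

- A reduced scheme $Z$, flat over $\mathbb Z_p$, with a finite map to $X$. Étale locally, this map is a regular immersion of codimension $g$. Its normal bundle is identified with the pullback of a bundle $\mathcal N$ on $\overline X$.
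- A section $\ell$ over $Z$ of a rank $g$ bundle $\mathcal F$ on $\overline X$. Its zero scheme $\mathcal K$ is supported in characteristic $p$. Away from $X^{ss}$, the ideal of $\mathcal K$ is locally generated by a power $p^j$.

Normal cones of unramified maps are formed étale locally. A superscript $\circ$ denotes the part of a scheme not lying over $X^{ss}$.

Let $C$ be a cone over $\mathcal K$ that is a vector bundle over $\mathcal K^\circ$. Suppose that over $\mathcal K^\circ_{\mathrm{red}}$ it is identified with the pullback of a bundle $\mathcal V$ on $\overline X$. Each irreducible component of $C$ either lies over $X^{ss}$, or is the closure of $\mathcal V|_{Y^\circ}$ for a component $Y$ of $\mathcal K$.

In the second case, extend $Y$ to a variety $\overline Y$ finite over $\overline X$, and glue the component to $\mathcal V|_{\overline Y^\circ}$. With the multiplicities of $[C]$, we obtain a sum of cones over proper varieties. Let $\bar s(C)\in\mathrm{CH}_*(\overline X_{\mathbb F_p})$ be the pushforward of its Segre class.

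For the normal cone $C_{\mathcal K}Z$ we take $\mathcal V=\mathcal O$, trivialized by $p^j$. For $C_{\mathcal K}X$ we take $\mathcal V=\mathcal N\oplus\mathcal O$. For $\beta$ of degree $n+1-g$, define
$$\varepsilon(Z,\ell;\beta)=\deg\big(\beta\,c(\mathcal F)\cap\bar s(C_{\mathcal K}Z)\big).$$

## A.2. Comparison

**Proposition A.1.** *We have $\varepsilon(Z,\ell;\beta)=\deg\big(\beta\,c(\mathcal N)c(\mathcal F)\cap\bar s(C_{\mathcal K}X)\big)$.*

*Proof.* Let $N$ be the total space of $\mathcal N$ over $Z$. Then $C_{\mathcal K}N=\mathcal N\oplus C_{\mathcal K}Z$, so the formula holds with $N$ in place of $X$ [Fu, Example 4.1.5]. We deform $X$ to $N$.

Work étale locally, and let $J\subset I$ be the ideals of $Z$ and $\mathcal K$ in $X$. Let $\mathcal D=\operatorname{Spec}\mathcal O_X[z,J/z]$ be the deformation to the normal cone. Blow up $\mathcal K\times\mathbb A^1\subset\mathcal D$, whose ideal is $(J/z,I)$. The exceptional divisors glue to a scheme $\mathcal W$, projective over $\mathcal K\times\mathbb A^1$.

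Over $z\ne0$, this is the constant family $\mathbb P(C_{\mathcal K}X)$. Over $\mathcal K^\circ\times\mathbb A^1$, it is the projective bundle of $\mathcal N\oplus\mathcal O$. Let $\mathcal W^h$ be the part of the cycle $[\mathcal W]$ that dominates $\mathbb A^1$. The remaining components $B$ lie over $X^{ss}\times\{0\}$, so they are proper.

The fiber of the blow-up at $z=0$ has cycle $[\mathrm{Bl}_{\mathcal K}N]+\sum m_B[B]$, for some $m_B$. We apply the cycle-level form of commutativity for Cartier divisors [St, Tag 0AYC] to this fiber and $\mathcal W$. It gives an equality of cycles
$$\mathcal W^h\cdot\{z=0\}-[\mathbb P(C_{\mathcal K}N)]=\sum_B\operatorname{div}(s_B). \tag{A.1}$$
Here $s_B$ is a rational section of $\mathcal O(-m_B)|_B$, given by a tame symbol. These sections are compatible with étale localization (see also [Kr]), so (A.1) holds globally.

Put $h=c_1(\mathcal O(1))$, and let $\eta$ be $\beta$ times the degree $2g-1$ part of $c(\mathcal N\oplus\mathcal F)/(1-h)$. Complete $\mathcal W^h$ by gluing in the projective bundle of $\mathcal N\oplus\mathcal O$ over each $\overline Y^\circ\times\mathbb A^1$. The result is proper over $\mathbb A^1_{\mathbb F_p}$, so $\eta$ has the same degree on its fibers at $0$ and $1$. By (A.1), it remains to show that $\eta h\cap[B]=0$ for each $B$.

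We have
$$\eta h=\beta\,\big(c_{2g}((\mathcal N\oplus\mathcal F)\otimes\mathcal O(1))-c_{2g}(\mathcal N\oplus\mathcal F)\big).$$
Local lifts of $\ell$ to $X$ are well defined modulo $J=z\cdot(J/z)$. So on $B$, where $z=0$, the generators of $(J/z,I)$ define a surjection $(\mathcal N\oplus\mathcal F)^\vee\to\mathcal O(1)$. Hence the first term vanishes on $B$. The second term is pulled back from $\overline X_{\mathbb F_p}$, and it vanishes because $\dim B=\dim X>\dim\overline X_{\mathbb F_p}$. ∎

Suppose two admissible pairs have the same zero scheme $\mathcal K$ over $X$. Their bundles $\mathcal N$ and $\mathcal N'$ then both restrict to the normal bundle of $\mathcal K^\circ_{\mathbb F_p}$ in $X_{\mathbb F_p}$.

**Lemma A.2.** *Suppose this identification comes from an isomorphism $\mathcal N\cong\mathcal N'$ over $\overline X_{\mathbb F_p}\setminus X^{ss}$. Then the two pairs give the same class $\bar s(C_{\mathcal K}X)$.*

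*Proof.* Only the completions can differ. Consider the component of the cone over a component $Y$ of $\mathcal K$ that meets $\mathcal K^\circ$.

Modify $\overline Y$ over $X^{ss}$ so that the pullback of $I/I^2$, modulo torsion, is locally free over $X$. Its dual $\mathcal S$ maps properly and birationally onto the given component of the cone. After a further modification over $X^{ss}$, the subbundle $\mathcal N=\mathcal N'$ of $\mathcal S|_{Y^\circ}$ extends to a subbundle of $\mathcal S$.

The two completions are obtained by gluing $\mathcal S$ to $\mathcal N\oplus\mathcal O$ and to $\mathcal N'\oplus\mathcal O$. Their rank $g$ subbundles are isomorphic by hypothesis. Their quotient line bundles are isomorphic because both are glued using $p^j$. The two completions therefore have the same Chern classes, and hence the same Segre class. ∎

# References

[Au] P. Autissier, *Hauteur des correspondances de Hecke*, Bull. Soc. Math. France 131 (2003).

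[BGS] J.-M. Bismut, H. Gillet, C. Soulé, *Complex immersions and Arakelov geometry*, The Grothendieck Festschrift I (1990).

[BK] J. H. Bruinier, U. Kühn, *Integrals of automorphic Green's functions associated to Heegner divisors*, IMRN (2003).

[BKK] J. I. Burgos Gil, J. Kramer, U. Kühn, *Cohomological arithmetic Chow rings*, J. Inst. Math. Jussieu 6 (2007).

[Ch] R. C. Chen, *Co-rank 1 arithmetic Siegel–Weil III: Geometric local-to-global*, arXiv preprint (2024).

[CZ] R. C. Chen, B. Zhu, *Arithmetic Siegel–Weil formula on the product of modular curves*, arXiv:2610.20575.

[De] P. Deligne, *Le lemme de Gabber*, Astérisque 127 (1985).

[Fa] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983).

[FC] G. Faltings, C.-L. Chai, *Degeneration of abelian varieties*, Springer (1990).

[Fu] W. Fulton, *Intersection theory*, 2nd ed., Springer (1998).

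[Ga] L. E. García, *Superconnections, theta series, and period domains*, arXiv:1604.03897.

[GGI] L. García, F. Greer, A. Iribar López, *Symplectic Noether–Lefschetz modularity*, arXiv:2611.37860.

[GL] F. Greer, C. Lian, *Modularity of $d$-elliptic loci with level structure*, with an appendix by N. Sweeting, arXiv:2411.00957.

[GS] L. E. García, S. Sankaran, *Green forms and the arithmetic Siegel–Weil formula*, Invent. Math. 215 (2019).

[GT] F. Greer, S. Tayou, *Modularity of special cycles on Shimura varieties: a survey*, arXiv:2603.01251.

[Hö] F. Hörmann, *The geometric and arithmetic volume of Shimura varieties of orthogonal type*, arXiv:1105.5357.

[IL] A. Iribar López, *Noether–Lefschetz cycles on the moduli space of abelian varieties*, arXiv:2411.09910.

[Kö] K. Köhler, *A Hirzebruch proportionality principle in Arakelov geometry*, arXiv:math/0105102.

[Kr] A. Kresch, *Canonical rational equivalence of intersections of divisors*, Invent. Math. 136 (1999).

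[Ku1] S. Kudla, *Integrals of Borcherds forms*, Compositio Math. 137 (2003).

[Ku2] S. Kudla, *Special cycles and derivatives of Eisenstein series*, MSRI Publ. 49 (2004).

[Mu] D. Mumford, *Hirzebruch's proportionality theorem in the non-compact case*, Invent. Math. 42 (1977).

[NO] P. Norman, F. Oort, *Moduli of abelian varieties*, Ann. of Math. 112 (1980).

[OT] F. Oort, J. Tate, *Group schemes of prime order*, Ann. Sci. École Norm. Sup. 3 (1970).

[Pr] P. Pragacz, *Algebro-geometric applications of Schur S- and Q-polynomials*, Lecture Notes in Math. 1478 (1991).

[Ra] M. Raynaud, *Hauteurs et isogénies*, Astérisque 127 (1985).

[Si] B. Siebert, *Virtual fundamental classes, global normal cones and Fulton's canonical classes*, in Frobenius Manifolds, Vieweg (2004).

[St] The Stacks Project Authors, *The Stacks Project*.

[Ya] H. Yao, *Cohomological modularity of Noether–Lefschetz cycles on $\mathcal A_g(N)$*, arXiv:2611.37619.
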